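\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}
\begin{center}
{\LARGE The Minimum Degree Kruskal--Katona Problem for Large Uniformity:\\[0.3em] An Exact Result and a Sharp Threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1em}

\begin{center}
\begin{minipage}{0.92\textwidth}
\small
\noindent\textbf{Abstract.} Let $f(n,t,k,\ell)$ be the least size of the $\ell$-shadow of a $k$-uniform hypergraph with $n$ vertices and minimum degree at least $\binom{t}{k-1}$. The problem of finding $f$ is due to F\"uredi and Zhao for $\ell=k-1$, and to Liu, Lu and Zhang in general. We prove that
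$$f(n,t,k,\ell)=(q+1)\tbinom{t+1}{\ell}-\tbinom{t+1-r}{\ell}\qquad(n=q(t+1)+r,\ q\ge1,\ \varepsilon t\le r\le t)$$
whenever $\ell_0(\varepsilon)\le\ell\le(\log_2\frac32-\varepsilon)k$ and $t\ge\max\{k-1,\ell^3\}$, and we describe the extremal shadows. The constant $\log_2\frac32$ is best possible. For every limiting value of $\ell/k$ in $(0,1]$, we show that the asymptotics of $f$ are given by a fractional covering problem. For $\ell=k-1$, the lower bound from the Kruskal--Katona theorem turns out to be tight up to a factor $1+O(1/k)$, and this order is correct.
\end{minipage}
\end{center}

\medskip

\section{Introduction}

A \emph{$k$-graph} on a finite set $V$ is a family $\cF\subseteq\binom Vk$. Its \emph{$\ell$-shadow} $\partial_\ell\cF$ consists of the $\ell$-subsets of its edges. The \emph{link} of a vertex $v$ is $\{A\setminus\{v\}:v\in A\in\cF\}$, and $\delta(\cF)$ is the smallest size of a link. We write $\cF[K]$ for the family of edges inside $K$, and $K_m^\ell$ for the complete $\ell$-graph on $m$ vertices.

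\begin{theorem}[Kruskal--Katona \cite{Kr,Ka}, in the form of Lov\'asz \cite{Lo}]\label{KK}
If a $k$-graph $\cF$ has at least $\binom xk$ edges, where $x\ge k$ is real, then $|\partial_\ell\cF|\ge\binom x\ell$ for every $\ell\le k$.
\end{theorem}

Stability versions of Theorem~\ref{KK} were proved by Keevash \cite{Ke}, O'Donnell and Wimmer \cite{OW}, and Keevash and Long \cite{KL}. Chase \cite{Ch} and Jung \cite{Ju} considered the effect of a bound on the maximum degree. F\"uredi and Zhao \cite{FZ} asked about a bound on the minimum degree. Their question is the case $\ell=k-1$ of the following problem.

\begin{problem}[Liu, Lu and Zhang \cite{LLZ}]\label{prob}
For integers $k>\ell\ge2$ and $n>t\ge k-1$, find the minimum $f(n,t,k,\ell)$ of $|\partial_\ell\cF|$ over all $n$-vertex $k$-graphs $\cF$ with $\delta(\cF)\ge\binom t{k-1}$.
\end{problem}

Equivalently, $f$ is the least number of edges of an $n$-vertex $\ell$-graph with at least $\binom t{k-1}$ copies of $K_k^\ell$ at every vertex. An $\ell$-graph attaining this minimum is called \emph{extremal}. Write $n=q(t+1)+r$ with $0\le r\le t$. Let $G_{n,t}$ be the $\ell$-graph formed by $q+1$ copies of $K_{t+1}^\ell$, of which two share $t+1-r$ vertices and the others are isolated. This example, and Theorem~\ref{KK} applied to the links, give
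\begin{equation}\label{bounds}
\frac n\ell\binom t{\ell-1}\le f(n,t,k,\ell)\le(q+1)\binom{t+1}\ell-\binom{t+1-r}\ell .
\end{equation}
The bounds agree when $r=0$. For a typical $r$ they differ by a constant multiple of $\binom{t+1}\ell$.

F\"uredi and Zhao \cite{FZ} determined $f$ asymptotically for $k=3$ and $n\le2(t+1)$. Chakraborti and Loh \cite{CL} showed that the same arrangement of cliques has the fewest copies of $K_\ell$ among graphs in which every vertex lies in a $K_{t+1}$; this corresponds to $t=k-1$. The other earlier results concern isolated cliques when $n$ is very large. They were proved for $k=3$ in \cite{FZ,LLZ2}, and the general result is as follows.

\begin{theorem}[\cite{LLZ}]
Some extremal $\ell$-graph has an isolated $K_{t+1}^\ell$, provided that $n>\frac14(t+1)^2\binom{t-1}{\ell-2}+3t+1$.
\end{theorem}

This theorem does not give the value of $f$. We know of no earlier result that closes the gap in \eqref{bounds} for $\ell\ge3$ and large $t$. Our main theorem does so exactly, with no restriction on $q$. Put
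$$\theta_0=\log_2\tfrac32=0.58496\ldots.$$

\begin{theorem}\label{main}
For every $\varepsilon>0$ there is $\ell_0$ with the following property. Let $\ell_0\le\ell\le(\theta_0-\varepsilon)k$, let $t\ge\max\{k-1,\ell^3\}$, and let $n=q(t+1)+r$ with $q\ge1$ and $\varepsilon t\le r\le t$. Then
$$f(n,t,k,\ell)=(q+1)\binom{t+1}\ell-\binom{t+1-r}\ell,$$
and every extremal $\ell$-graph is a union of $q+1$ copies of $K_{t+1}^\ell$. If $r\le t+1-\ell$, then $G_{n,t}$ is the only extremal $\ell$-graph.
\end{theorem}

When $\ell/k>\theta_0$, it can be cheaper to let a vertex collect its degree from several slightly smaller cliques. The next definition measures the cost of doing so.

\begin{definition}
A \emph{weighted cover} of a measurable set $\Omega$ is a finite family of sets $B_i$ of measure at most $1$, with weights $\omega_i\ge0$, such that $\sum_i\omega_i\one_{B_i}\ge1$ on $\Omega$. For $0<\theta\le1$, let $\Sigma_\theta(x)$ be the infimum of $\sum_i\omega_i^\theta$ over the weighted covers of an interval of length $x$.
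\end{definition}

\begin{theorem}\label{limit}
Suppose that $k\to\infty$, $t\ge k^3$, $\ell/k\to\theta\in(0,1]$ and $n/t\to x\in(1,\infty)$. Then
$$\lim_{y\uparrow x}\Sigma_\theta(y)\le\liminf\frac{f(n,t,k,\ell)}{\binom{t+1}\ell}\le\limsup\frac{f(n,t,k,\ell)}{\binom{t+1}\ell}\le\lim_{y\downarrow x}\Sigma_\theta(y).$$
Since $\Sigma_\theta$ is monotone, the ratio tends to $\Sigma_\theta(x)$ for all but countably many $x$.
\end{theorem}

\begin{theorem}\label{cover}
If $\theta\le\theta_0$, then $\Sigma_\theta(x)=\lceil x\rceil$ for all $x>0$. If $\theta>\theta_0$, then $\Sigma_\theta(q+\frac12)\le q-1+3\cdot2^{-\theta}<q+1$ for every integer $q\ge1$.
\end{theorem}

It follows that $\theta_0$ cannot be increased in Theorem~\ref{main}. For $\ell/k\to\theta>\theta_0$ and $r/t\to\rho\in(0,\frac12)$, the $\ell$-graph $G_{n,t}$ loses a constant multiple of $\binom{t+1}\ell$ edges against the optimum. In the original case $\ell=k-1$, it is the other bound in \eqref{bounds} that is nearly tight.

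\begin{theorem}\label{top}
For every $\varepsilon>0$ there is $C$ such that, for $t\ge k^5$ and $n\ge(1+\varepsilon)(t+1)$,
$$0\le f(n,t,k,k-1)-\frac n{k-1}\binom t{k-2}\le\frac Ck\binom{t+1}{k-1}.$$
If $k\to\infty$ and $n/t$ tends to a finite non-integer limit, then this difference has order exactly $\frac1k\binom{t+1}{k-1}$.
\end{theorem}

Section 2 proves Theorem~\ref{cover}. Section 3 contains two structural results with constants independent of $k$. One decomposes a family whose shadow is within a constant factor of the Kruskal--Katona bound, and the other is a linear stability theorem. Sections 4 and 5 prove the remaining theorems.

We use several ideas from earlier work. The conditional entropies of a random ordered edge were applied to shadows by Chao and Yu \cite{CY}, and Samotij \cite{Sa} gives an entropy proof of Keevash's stability theorem. Conditioning on a few coordinates to obtain near-independence is a standard device; see \cite{RT}. The use of small influences to improve Theorem~\ref{KK} goes back to \cite{OW}. Sorting edges by their first vertex outside a clique is taken from \cite{KL}, whose stability theorem covers a smaller range than we need.

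\section{A useful covering inequality}

The second assertion of Theorem~\ref{cover} is immediate. Cover an interval of length $3/2$ by three sets of weight $1/2$, each omitting a different third, and add $q-1$ sets of weight $1$. For the first assertion, note that $\Sigma_\theta(x)\le\lceil x\rceil$ and that weights may be capped at $1$. So it suffices to prove the following.
\begin{equation}\label{cov}
\text{Every weighted cover of a set of measure greater than $q$ satisfies }\ \textstyle\sum_i\omega_i^{\theta_0}\ge q+1 .
\end{equation}
In this section $\theta=\theta_0$, so $2^{-\theta}=2/3$. We call $\sum\omega_i^\theta$ the \emph{cost}, and we ignore null sets. The function $\psi(x)=1-(1-x)^\theta$ is convex, and $\psi(x)\le\frac23x$ on $[0,\frac12]$.

\begin{lemma}\label{demand}
Let $\phi=\sum_i\omega_i\one_{B_i}$, where each $B_i$ has measure at most $1$. Let $0\le\delta_1\le\dots\le\delta_p\le\frac12$, and suppose that $\{\phi\ge\delta_j\}$ has measure greater than $p-j$ for each $j$. Then $\sum_i\omega_i^\theta\ge\delta_p^\theta+\frac23\sum_{j<p}\delta_j$.
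\end{lemma}

\begin{proof}
We use induction on $p$. The case $p=1$ follows from subadditivity. Let $\delta=\delta_p>0$, and let $b$ be the largest weight.

Suppose that $b\le\frac38\delta$. Since $(3/8)^{\theta-1}>3/2$, every weight satisfies $\omega^\theta\ge\frac32\delta^{\theta-1}\omega\ge2\omega$. Also $\sum\omega_i\ge\delta$ and $\sum\omega_i\ge\int\phi\ge\sum_{j<p}\delta_j$. So the cost is at least $\frac32\delta^\theta$ and at least $2\sum_{j<p}\delta_j$. Average these bounds with coefficients $\frac23$ and $\frac13$.

Otherwise delete a set of weight $b$. The other sets satisfy the hypothesis for $\delta_1,\dots,\delta_{p-2},\delta'$, where $\delta'=\max\{\delta_{p-1},\delta-b\}$. By induction it is enough to show that $b^\theta+\delta'^{\,\theta}-\frac23\delta'\ge\delta^\theta$. This is clear if $b\ge\delta$. If $b<\delta$, we may take $\delta'=\delta-b$, because $x^\theta-\frac23x$ increases on $[0,\frac12]$. The left side is then concave in $b$, and equality holds at $b=\delta$. At $b=\frac38\delta$ the inequality follows from $\delta\le\frac34\delta^\theta$ and $(3/8)^\theta+(5/8)^\theta>1.32>1+\frac5{16}$.
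\end{proof}

Consider a weighted cover of a set $\Omega$ of measure greater than $q$. We may assume that $B_i\subseteq\Omega$ and $1\ge\omega_1\ge\omega_2\ge\cdots$, padding with zero weights. Some point avoids $B_1,\dots,B_q$, so $\sum_{i>q}\omega_i\ge1$.

\begin{claim}\label{small}
Statement \eqref{cov} holds if $q\le1$, and also if $q=2$ and the cover has at most five sets.
\end{claim}

\begin{proof}
The case $q=0$ follows from subadditivity. Let $q=1$ and $\beta=\omega_2$. If $\beta\ge\frac12$, the cost is at least $2\beta^\theta+(1-\beta)^\theta$, which is at least $2$ by concavity. If $\beta\le\frac12$, the cost is at least $\beta^\theta+\beta^{\theta-1}$, which decreases on $(0,\frac12]$ to the value $2$.

Let $q=2$. If $\omega_1=1$, apply the previous case to $\Omega\setminus B_1$. Otherwise consider the functions
$$\tfrac12(\one_{B_1}+\dots+\one_{B_4})\qquad\text{and}\qquad\tfrac13(2\cdot\one_{B_1}+\one_{B_2}+\dots+\one_{B_5}).$$
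Each has integral at most $2$, so each is less than $1$ somewhere on $\Omega$. This gives $\omega_1+\omega_5\ge1$ and $\omega_2+\omega_3\ge1$. Hence the cost is at least $g(\omega_3)+\omega_4^\theta+g(\omega_5)$, where $g(x)=x^\theta+\max\{x,1-x\}^\theta$ is increasing. We may therefore scale $(\omega_3,\omega_4,\omega_5)$ to have sum $1$. Our bound is concave on each of the regions $\omega_3\le\frac12$ and $\omega_3\ge\frac12$. At their vertices $(1,0,0)$, $(\frac12,\frac12,0)$, $(\frac12,\frac14,\frac14)$ and $(\frac13,\frac13,\frac13)$ it equals $3$, $3$, $3.06\ldots$ and $3.15\ldots$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{cover}.} It remains to prove \eqref{cov} for $q\ge2$. Put $\delta_i=1-\omega_i$, $T_a=\sum_{i>q+a}\omega_i$ and $(y_1,y_2,y_3)=(0.5,\,0.22,\,0.11)$. We have $y^\theta\ge(a+1)\psi(y)$ on $[0,y_a]$. Indeed, by concavity only $y=y_a$ needs checking, and there the inequalities read $\frac23\ge\frac23$, $0.412\ldots>0.405\ldots$ and $0.274\ldots>0.263\ldots$.

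\medskip\noindent\textbf{Case 1: $T_a\le y_a$ for some $a\in\{1,2,3\}$.} Let $\phi=\sum_{i>q+a}\omega_i\one_{B_i}$, $y=\max\phi\le y_a$ and $j=q-a+1\ge0$. The first $q+a$ sets cover $\Omega$, so the points lying in two of them have measure less than $a$. Thus, for $i\le j$, the points that avoid $B_1,\dots,B_{i-1}$ and lie in just one of the first $q+a$ sets have measure greater than $j-i$. At these points $\phi\ge\delta_i$.

If $j\ge1$, then $\delta_j\le y$, and Lemma~\ref{demand} applies to $\phi$ and $\delta_1,\dots,\delta_{j-1},y$. Since $\omega_i^\theta=1-\psi(\delta_i)$, we get
$$\sum_{i\le j}\omega_i^\theta+\sum_{i>q+a}\omega_i^\theta\ge j+y^\theta-\psi(y).$$
This also holds for $j=0$. The remaining $2a-1$ sets, with weights divided by $1-y$, cover $\Omega\setminus(B_1\cup\dots\cup B_j)$, which has measure greater than $a-1$. By Claim~\ref{small} they cost at least $a(1-y)^\theta=a-a\psi(y)$. The total is at least $q+1+y^\theta-(a+1)\psi(y)\ge q+1$.

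\medskip\noindent\textbf{Case 2: $T_a>y_a$ for $a=1,2,3$.} Let $\beta=\min\{\omega_{q+1},\frac12\}$ and
$$\kappa(\beta)=\frac{1-\beta^\theta}{1-\beta}=\theta\int_0^1\big(\beta+(1-\beta)z\big)^{\theta-1}dz .$$
The function $\kappa$ is convex. For $i\le q$ we have $\psi(\delta_i)\le\kappa(\beta)\delta_i$. Also $\sum_{i\le q}\delta_i<\sum_{i>q}\omega_i$, because $\sum_i\omega_i>q$. So it suffices to show that
\begin{equation}\label{tail}
\sum_{i>q}\big(\omega_i^\theta-\kappa(\beta)\omega_i\big)\ge1 .
\end{equation}
If $\beta\le\frac14$, the left side is at least $\beta^{\theta-1}-\kappa(\beta)=(\beta^{\theta-1}-1)/(1-\beta)$. This exceeds $1$, since $\beta^{\theta-1}+\beta\ge\frac{16}9+\frac14>2$.

Let $\beta\ge\frac14$. The function $x^\theta-\kappa(\beta)x$ increases on $[0,\frac12]$. When $\beta=\frac12$, its values on $[\frac12,1]$ are at least its value at $\frac12$. Hence we may cap the weights in \eqref{tail} at a common level, at most $\beta$, so that their sum becomes $1$. This is possible because $T_1>\frac12$. Since $T_2>0.22$ and $T_3>0.11$, the $i$ largest capped weights have sum at most $\min\{i\beta,\,0.56+0.11i,\,1\}$. The capped weights are thus majorized by
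$$(\beta,\beta,\beta,1-3\beta),\qquad(\beta,\beta,0.89-2\beta,0.11)\qquad\text{or}\qquad(\beta,0.78-\beta,0.11,0.11),$$
according as $\beta$ lies in $[\frac14,\frac{89}{300}]$, $[\frac{89}{300},0.39]$ or $[0.39,\frac12]$. By Karamata's inequality, the left side of \eqref{tail} is at least the cost of this vector minus $\kappa(\beta)$. This bound is concave in $\beta$ on each interval. Its values at the four endpoints are $1.037\ldots$, $1.025\ldots$, $1.008\ldots$ and $1.024\ldots$.\qed

\section{Hypergraphs with small shadows}

From now on $T=t+1$. We consider sequences of instances with $k\to\infty$ and $T=\Omega(k^3)$, and in this section $\ell/k\to\theta\in(0,1)$. For an $a$-graph $\cA$, a vertex set $W$ and a function $g$ on the vertices, put
$$\|\cA\|=\frac{|\cA|}{\binom Ta},\qquad\|W\|=\frac{|W|}T,\qquad d_\cA(v)=\frac{\deg_\cA(v)}{\binom{T-1}{a-1}},\qquad\int_Wg=\frac1T\sum_{v\in W}g(v).$$
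We call $\|\cA\|$ the \emph{mass} of $\cA$, and $\|W\triangle W'\|$ the \emph{distance} between two sets. Note that $\int_Wd_\cA$ equals $\|\cA\|$ times the average of $|A\cap W|/a$ over $A\in\cA$. For $b\le a\le k$, Theorem~\ref{KK} gives
\begin{equation}\label{power}
\|\partial_b\cA\|\ge\|\cA\|^{b/a}\ \text{ if }\|\cA\|\le1,\qquad\|\partial_b\cA\|\ge\|\cA\|^{(1-o(1))b/a}\ \text{ if }\|\cA\|\ge1 .
\end{equation}
We also use \eqref{power} with $T$ replaced by nearby integers. For links it gives $d_{\partial_b\cA}\ge\min\{1,d_\cA\}$.

We need a robust form as well. Suppose that all but a fraction $o(1/k)$ of the $\ell$-subsets of each edge of $\cA$ lie in $\cN$. Then
\begin{equation}\label{robust}
\|\cN\|\ge(1-o(1))\|\cA\|^{\ell/a}.
\end{equation}
Indeed, in almost every ordering of an edge, all $a$ cyclic intervals of length $\ell$ belong to $\cN$. Each position lies in $\ell$ intervals, so Shearer's inequality \cite{CGFS} bounds the number of such ordered edges by $(\ell!\,|\cN|)^{a/\ell}$.

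Let $X=(X_1,\dots,X_i)$ be a uniformly random ordered edge of an $i$-graph $\cH$, where $i\le k$. Put $h_a=\mathbb H(X_a\mid X_1,\dots,X_{a-1})-\ln T$. By symmetry and the chain rule,
\begin{equation}\label{ent1}
h_1\ge\dots\ge h_i,\qquad\sum_{a\le b}h_a\le\ln\|\partial_b\cH\|,\qquad\sum_{a\le i}h_a=\ln\|\cH\|-o(1).
\end{equation}
Let $D$ be the set of vertices that extend $\{X_1,\dots,X_{i-1}\}$ to an edge. Given $X_1,\dots,X_{i-1}$, the law of $X_i$ is the uniform distribution $U_D$. Therefore
\begin{equation}\label{ent2}
h_i=\E\ln\|D\|\ge-\ln\E\|D\|^{-1},\qquad\E\|D\|^{-1}=\frac T{T-i+1}\cdot\frac{\|\partial_{i-1}\cH\|}{\|\cH\|}.
\end{equation}
For $j\le i-2$, let $Y=(X_1,\dots,X_j)$. Given $Y$, the later coordinates have a common law $\mu_Y$, and
\begin{equation}\label{ent3}
\E\,\KL(U_D\,\|\,\mu_Y)=h_{j+1}-h_i .
\end{equation}
Here $\KL$ is relative entropy. By Pinsker's inequality, the total variation distance is at most $\sqrt{\KL}$.

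\begin{lemma}[Decomposition]\label{decomp}
Let $b/k$ tend to a limit in $(0,1)$, and let $\cG$ be a $k$-graph with $\|\cG\|=\Omega(1)$ and $\|\partial_b\cG\|=O(1)$. Let $W$ be a vertex set, and fix $\xi>0$. Along a subsequence there are constants $p$ and $\omega_1,\dots,\omega_p>0$, $T$-sets $B_1,\dots,B_p$, and disjoint families $\cN_1,\dots,\cN_p\subseteq\partial_\ell\cG$ such that:
\begin{enumerate}
\item[(i)] $\int\big(\min\{1,d_\cG\}-\sum_s\omega_s\one_{B_s}\big)_+\le\xi+o(1)$;
\item[(ii)] $\|\cN_s\|\ge\omega_s^\theta-o(1)$;
\item[(iii)] $|Z\cap U|/\ell=\|B_s\cap U\|+o(1)$ for all $Z\in\cN_s$ and all Boolean combinations $U$ of $W,B_1,\dots,B_p$;
\item[(iv)] $\|B_s\cap W\|\ge\min_{A\in\cG}|A\cap W|/k-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{power}, $\|\partial_a\cG\|=\Theta(1)$ for $b\le a\le k$. So some $i\in[k-\sqrt k,k]$ has $\|\partial_{i-1}\cG\|\le(1+O(k^{-1/2}))\|\partial_i\cG\|$. Take $\cH=\partial_i\cG$ and $j=\lfloor\sqrt k\rfloor$. By \eqref{ent2}, $h_i\ge-O(k^{-1/2})$. By \eqref{ent1}, $\sum_{a>b}h_a\ge-O(1)$, so $h_b\ge-O(1/k)$, and hence $\sum_{a\le j}h_a\le O(1)$. Thus $h_a=O(k^{-1/2})$ for all $a>j$. With $X'=(X_{j+1},\dots,X_i)$, the mutual information satisfies
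$$I(Y;X')=\sum_{a\le j}h_a-\sum_{a>i-j}h_a=O(1).$$

For $y=\|D\|^{-1}$, \eqref{ent2} gives $\E(y-1-\ln y)=o(1)$, so $\|D\|\to1$ in probability. By \eqref{ent3} there are $T$-sets $B_Y$ such that the expected total variation distance between $\mu_Y$ and $U_{B_Y}$ is $o(1)$. Moreover $I(X_{j+1};X_{j+2}\mid Y)=h_{j+1}-h_{j+2}=o(1)$. A second moment calculation now shows that, uniformly over sets $U$ that may depend on $Y$,
\begin{equation}\label{equi}
|X\cap U|/i-\|B_Y\cap U\|\to0\quad\text{in probability.}
\end{equation}
In particular there is $\zeta\to0$ such that, with probability $1-o(1)$, the tuple $X'$ is \emph{near} $B_Y$, meaning that at most $\zeta i$ of its entries lie outside $B_Y$.

Fix $\xi'>0$. Outside a set of values of $X'$ of probability $\xi'$, two things hold. The conditional probability that $X'$ is near $B_Y$ is at least $\frac12$, and the conditional law of $Y$ has relative entropy $O(1/\xi')$ with respect to the law of $Y$. By the data processing inequality, such a value is near $B_{Y'}$ with probability $\exp(-O(1/\xi'))$, where $Y'$ is an independent copy of $Y$. Take a bounded number of independent copies, with $\xi'$ small. We obtain $T$-sets $B_1,\dots,B_p$ and a partition $\cH=\cH_0\cup\dots\cup\cH_p$ in which $\|\cH_0\|\le\xi$ and each edge of $\cH_s$, $s\ge1$, has $o(k)$ vertices outside $B_s$.

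Pass to a subsequence on which all masses $\|\cH_s\|$ and all distances between the $B_s$ converge. Merge parts whose sets have distance $o(1)$, and move parts of mass $o(1)$ into $\cH_0$. Let $\omega_s=\lim\|\cH_s\|$. By \eqref{equi} with $U=B_s$, we have $\|B_Y\triangle B_s\|\to0$ in probability, conditionally on $X\in\cH_s$. So \eqref{equi} shows that, for any sequence of sets $U$,
\begin{equation}\label{equi2}
|A\cap U|/i=\|B_s\cap U\|+o(1)\quad\text{for all but $o(|\cH_s|)$ edges }A\in\cH_s .
\end{equation}
This gives (iv). It also gives $\int_U(d_{\cH_s}-\omega_s\one_{B_s})=o(1)$ for every $U$, and so $\int|d_{\cH_s}-\omega_s\one_{B_s}|=o(1)$. Since $d_\cH\ge\min\{1,d_\cG\}$, we get (i).

Finally, keep the edges of $\cH_s$ that satisfy \eqref{equi2} for the finitely many sets $U$ in (iii). Let $\cN_s$ consist of their $\ell$-subsets whose proportion in each such $U$ is within $k^{-1/3}$ of that of the edge. Then (iii) holds, and it makes the $\cN_s$ disjoint. By Hoeffding's inequality \cite{Ho}, each kept edge loses a fraction $o(1/k)$ of its $\ell$-subsets. So (ii) follows from \eqref{robust}.
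\end{proof}

\begin{lemma}[Linear stability]\label{stab}
There are constants $\eta_0,c,\alpha\in(0,1)$, depending only on $\theta$, with the following property. Let $\cL$ be a $k$-graph with $\|\cL\|\ge1$, and let $\Gamma=\partial_\ell\cL$ satisfy $\|\Gamma\|=1+e\le1+\eta_0$. Then there is a set $K$ such that, writing $\|\binom K\ell\|=1+s$ and $\|\Gamma[K]\|=1+s-m$, we have:
\begin{enumerate}
\item[(i)] $|s|+m=O(e)$;
\item[(ii)] every vertex of $K$ has degree at least $\frac9{10}\binom{|K|-1}{\ell-1}$ in $\Gamma[K]$;
\item[(iii)] let $P\subseteq K$ have $\|P\|=\Omega(1)$, and let $\nu$ be the mass of the edges of $\Gamma$ with exactly one vertex outside $K$ and at least two in $P$. Then
$$s-m+\nu\ge c(|s|+m+\nu)-\big(O(e^\alpha)+o(1)\big)e .$$
\end{enumerate}
\end{lemma}

\begin{proof}
We first find an approximate clique. Let $e'=e+1/k$. By \eqref{power}, $1\le\|\partial_a\cL\|\le1+O(e)$ for $\ell\le a\le k$. So some $i\in[(k+\ell)/2,k]$ has $\|\partial_{i-1}\cL\|\le(1+O(e/k))\|\partial_i\cL\|$. Take $\cH=\partial_i\cL$ and $j=i-\ell=\Omega(k)$. By \eqref{ent1} and \eqref{ent2}, $h_a=O(e'/k)$ for all $a>j$.

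Let $\lambda_Y$ be the law of the last $\ell$ coordinates given $Y$, and let $\vec\Gamma$ be the set of ordered edges of $\Gamma$. Then
\begin{align*}
\E\,\KL(\lambda_Y\,\|\,U_{\vec\Gamma})&\le\ln(1+e)-\textstyle\sum_{a>j}h_a,\\
\E\,\KL(\lambda_Y\,\|\,\mu_Y^{\otimes\ell})&=\ell h_{j+1}-\textstyle\sum_{a>j}h_a,\\
\E\,\KL(U_D^{\otimes\ell}\,\|\,\mu_Y^{\otimes\ell})&=\ell(h_{j+1}-h_i).
\end{align*}
All three are $O(e')$. So, for some $D$, the uniform distributions on $\vec\Gamma$ and $D^\ell$ are at total variation distance $O(\sqrt{e'})$. Hence both $\|\Gamma[D]\|$ and $\|\binom D\ell\|$ equal $1+O(\sqrt{e'})$.

Fix $\gamma\in(0,\frac1{10}]$ with $(9\gamma^2)^{1/3}\le(1-\theta)/2$. Choose $K$ to maximize $|\Gamma[K]|-(1-\gamma)\binom{|K|}\ell$. Let $z=\|\Gamma\setminus\Gamma[K]\|$, so that $e=s-m+z$. Comparison with $D$ gives $m\le\gamma s+O(\sqrt{e'})$, and $s\le m+e$. Hence $|s|,m,z=O(\sqrt{e'})$. Maximality also gives the following.
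\begin{itemize}
\item For $u\in K$, at most a fraction $\gamma$ of the $\ell$-subsets of $K$ through $u$ are missing from $\Gamma$. This proves (ii).
\item For $w\notin K$, the fraction $\sigma_w$ of $(\ell-1)$-subsets of $K$ that form an edge of $\Gamma$ with $w$ is at most $1-\gamma$.
\end{itemize}
Put $\alpha=(1-\theta)/3$, and let $\tau$ denote any quantity of the form $O(e^\alpha)+o(1)$. We bound the edges of $\cL$ according to their number of vertices outside $K$. Below, $c>0$ is a small constant.

\smallskip\noindent\emph{No vertex outside $K$.} Let $M$ be the indicator of $\binom K\ell\setminus\Gamma$. Its mean is $\bar m=m/(1+s)$. For a random $k$-subset of $K$, let $Z$ be the average of $M$ over its $\ell$-subsets. Consider the walk from an $\ell$-set up to a $k$-set and back down. On the $a$-th eigenspace of the Johnson scheme (see \cite{Fi}) it has eigenvalue
$$\binom\ell a\binom{|K|-k}a\bigg/\left(\binom ka\binom{|K|-\ell}a\right)\le(\ell/k)^a .$$
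So $\E Z^2\le\bar m^2+(\ell/k)L_1+(\ell/k)^2\bar m$, where $L_1=\E M_1^2\le\bar m$ and $M_1$ is the projection of $M$ onto the first eigenspace.

We have $M_1(S)=\sum_{u\in S}g(u)$, where $g$ has mean zero on $K$ and
$$g(u)=\frac{|K|-1}{|K|-\ell}\big(\E[M(S)\mid u\in S]-\bar m\big).$$
Thus $|g|\le2\gamma$ and $\ell\,\E g^2\le2L_1$. The fourth moment of a sum sampled without replacement is at most that with replacement \cite{Ho}, so $\E M_1^4\le12L_1^2+8\gamma^2L_1$. H\"older's inequality gives $L_1=\E[MM_1]\le\bar m^{3/4}(\E M_1^4)^{1/4}$. It follows that $L_1\le\bar m(12\bar m+8\gamma^2)^{1/3}$.

By the choice of $\gamma$, for small $\eta_0$ we get $\mathbb P(Z>0)\ge\bar m^2/\E Z^2\ge(1+3c)\bar m/\theta$. A $k$-set with $Z>0$ is not in $\cL$. Therefore
$$\|\cL[K]\|\le1+\big(s-(1+2c)m\big)/\theta+\tau|s| .$$

\smallskip\noindent\emph{One vertex outside $K$.} By \eqref{power}, at most $\sigma_w^{k/\ell}\binom{|K|}{k-1}$ edges of $\cL$ have $w$ as their only vertex outside $K$. Their mass is at most $(1+\tau)\sigma_w^{k/\ell-1}/\theta$ times the mass of the corresponding edges of $\Gamma$.

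Let $\varsigma=o(1)$ be the fraction of $(\ell-1)$-subsets of $K$ with fewer than two vertices in $P$. If $\sigma_w>\sqrt\varsigma$, then all but a fraction $\sqrt\varsigma$ of these edges of $\Gamma$ are counted by $\nu$, and $\sigma_w^{k/\ell-1}\le1-3c$. Otherwise $\sigma_w^{k/\ell-1}=o(1)$. So the total mass in this case is at most $(1-2c)\nu/\theta+\tau z$.

\smallskip\noindent\emph{At least two vertices outside $K$.} Order the vertices outside $K$. Let $\cL_w$ consist of the sets $A\setminus\{w\}$, where $A$ is an edge of this type whose first vertex outside $K$ is $w$. The $\ell$-shadow of the disjoint union $\cL_w\cup\binom K{k-1}$ lies in $\Gamma\cup\binom K\ell$. Applying \eqref{power} with $|K|$ in place of $T$ gives $\|\cL_w\|=O(z)$. By \eqref{power} again,
$$\|\cL_w\|\le O(z^{1-\ell/k})\,\|\partial_{\ell-1}\cL_w\| .$$
Adding $w$ to a member of $\partial_{\ell-1}\cL_w$ gives an edge of $\Gamma$ whose first vertex outside $K$ is $w$. Hence $\sum_w|\partial_{\ell-1}\cL_w|\le z\binom T\ell$. The total mass in this case is $O(z^{2-\ell/k})\le\tau z$.

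\smallskip
The three masses have sum at least $1$, so
$$s-m+\nu\ge2c(m+\nu)-\tau(|s|+m+z).$$
Take $P=K$. Since $\nu\le z$ and $|s|\le e+m+z$, we obtain $|s|+m+z=O(e)$, which proves (i). For general $P$ we now have $s-m+\nu\ge2c(m+\nu)-\tau e$. Together with $|s|\le|s-m+\nu|+m+\nu$, this gives (iii) with a smaller $c$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We may assume that $\varepsilon<\frac12$. Suppose that there are counterexamples with $\ell\to\infty$. Let $\cF$ be optimal on the vertex set $V$, and let $G=\partial_\ell\cF$. Put $\theta=\theta_0-\varepsilon$. Replacing $\cF$ by $\partial_{\lceil\ell/\theta\rceil}\cF$ preserves $G$ and, by Theorem~\ref{KK}, the degree condition. So we may assume that $\ell/k\to\theta$ and $T=\Omega(k^3)$.

Let $\rho=r/T\ge\varepsilon/2$, $\pi=\varepsilon/10$ and $e(v)=d_G(v)-1\ge0$. By \eqref{bounds},
\begin{equation}\label{budget}
\|G\|\le q+1-\tbinom{T-r}\ell\big/\tbinom T\ell,\qquad\int_Ve\le1 .
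\end{equation}
In this section, constants in $O(\cdot)$ depend only on $\varepsilon$.

Call $v$ \emph{light} if $e(v)\le\eta_1$, where $\eta_1$ is a small constant. By \eqref{power}, the link of a light vertex satisfies Lemma~\ref{stab} with $(t,k-1)$ in place of $(T,k)$ and with $e\le3e(v)$. Let $K$, $s$ and $m$ be given by the lemma. We call $K_v=K\cup\{v\}$ the \emph{core} of $v$, and we put $\lambda_v=|s|+m$.

The density of $\partial_{\ell-1}(\Gamma[K])$ in $K$ is at least that of $\Gamma[K]$. So $G[K_v]$ has density at least $1-m/(1+s)$ in $K_v$. Changing the normalization from $t$ to $T$ alters $s$, $m$ and $\nu$ by $o(1)e(v)$. We obtain the following properties.
\begin{enumerate}
\item[(C1)] $\lambda_v=O(e(v))$, $\|K_v\|=1+O(\lambda_v/\ell)$ and $\|G[K_v]\|=1+O(\lambda_v)$. If $\lambda_v=0$, then $K_v$ spans a $K_T^\ell$.
\item[(C2)] Each vertex of $K_v$ lies in at least $\frac23\binom t{\ell-1}$ edges of $G[K_v]$, and $v$ lies in at most $\frac1{10}\binom t{\ell-1}$ other edges of $G$.
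\item[(C3)] Let $P\subseteq K_v$ with $\|P\|\ge\pi$. Let $\nu_P$ be the mass of the edges of $G$ with exactly one vertex outside $K_v$ and at least two in $P$. Then
$$\|G[K_v]\|+\nu_P\ge1+c(\lambda_v+\nu_P)-\big(O(e(v)^\alpha)+o(1)\big)e(v).$$
\end{enumerate}
If $u\in K_v$ is light, then by (C2) at least $\frac12\binom t{\ell-1}$ edges through $u$ lie inside $K_u\cap K_v$. Hence $\|K_u\triangle K_v\|=O(1/\ell)$. So \emph{two cores with a common light vertex are at distance $O(1/\ell)$.}

A \emph{system} consists of cores $K_i=K_{v_i}$ and sets $P_i\subseteq K_i$, for $1\le i\le J$, such that $\|P_i\|\ge\pi$, the set $P_i$ meets no other $K_j$, and $e(v_i)\le e(u)$ for all $u\in P_i$.

\begin{claim}\label{system}
Let $K_1',\dots,K_J'$ be cores at pairwise distance at least $\pi$, each containing at least $2\pi T$ light vertices. Then there is a system with $\|K_i\triangle K_i'\|=O(1/\ell)$ and $e(v_i)=\min_{u\in K_i'}e(u)$.
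\end{claim}

\begin{proof}
Let $v_i$ attain the minimum, and let $P_i$ be the set of light vertices of $K_i\cap K_i'$. The cores $K_i$ are at pairwise distance at least $\pi-o(1)$, so no two of them share a light vertex.
\end{proof}

Given a system with $J\le q+1$, put $W=V\setminus\bigcup_iK_i$ and $\Lambda=\sum_i\lambda_{v_i}$. Let $\nu$ be the mass of the edges of $G$ contained in no $K_i$. The edges counted by the various $\nu_{P_i}$ are distinct, and they are all counted by $\nu$. We also have
\begin{equation}\label{sums}
\|W\|\le\int_Wd_G\le\nu,\qquad\Lambda=O\Big(\sum_ie(v_i)\Big),\qquad\sum_ie(v_i)\le\frac1\pi\sum_i\int_{P_i}e\le\frac1\pi .
\end{equation}

\begin{claim}\label{overlap}
Let $a_i=|K_i\cap\bigcup_{j<i}K_j|$. Then
$$\sum_i\|G[K_i]\|-\Big\|\bigcup_iG[K_i]\Big\|\le\sum_i\frac{\binom{a_i}\ell}{\binom T\ell}\le\frac{\binom{(JT-n)_+}\ell}{\binom T\ell}+o(1)(\nu+\Lambda).$$
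\end{claim}

\begin{proof}
The first inequality is clear. For the second, note that
$$\sum a_i=\sum|K_i|-n+|W|\le JT-n+O(T(\nu+\Lambda)).$$
Decrease the $a_i$ one unit at a time until their sum is at most $(JT-n)_+$. Since $a_i\le(1-\pi/2)T$, each step changes $\binom{a_i}\ell$ by $o\big(\binom T\ell/T\big)$. Then use the superadditivity of $\binom\cdot\ell$.
\end{proof}

Fix a constant $\eta>0$ that is very small in terms of $\varepsilon$. The next claim is the main step.

\begin{claim}\label{full}
Along a subsequence, there is a system with $J=q+1$ and $e(v_i)\le\eta^{\alpha/2}$ for all $i$.
\end{claim}

\begin{proof}
Let $H=\{v:e(v)>\eta\}$. By \eqref{budget}, $\|H\|\le1/\eta$ and $\int_Hd_G\le1+1/\eta$. Take a maximal family of cores $K_1',\dots,K_J'$ at pairwise distance at least $\frac12$, each with at most $T/4$ vertices in $H$. If $J>q$, we are done by Claim~\ref{system}. So let $q'=q-J\ge0$, and form the system given by Claim~\ref{system}. It has $e(v_i)\le\eta$.

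\smallskip\noindent\emph{Step 1: the set $W$ is bounded.} By (C1) and \eqref{sums}, $\Lambda=O(1)$ and
$$\|W\|\ge q'+\rho-o(1).$$
Claim~\ref{overlap} gives $\nu\le q'+O(1)+o(\nu)$, and so $\nu\le2\|W\|+O(1)$.

Let $v\in W\setminus H$. By maximality there are two possibilities. The first is that $|K_v\cap H|>T/4$. Then at least $\frac12\binom t{\ell-1}$ edges through $v$ have at least $\ell/5$ vertices in $H$. All such edges have total mass at most $5\int_Hd_G$, so there are $O(T/\eta)$ vertices $v$ of this kind.

The second is that $|K_v\cap H|\le T/4$ and $\|K_v\triangle K_i'\|<\frac12$ for some $i$. These two cores share a light vertex, so $\|K_v\cap W\|=O(1/\ell)$. Then at least $\frac12\binom t{\ell-1}$ edges through $v$ have at most $\sqrt\ell$ vertices in $W$. There are $O(\nu T/\sqrt\ell)$ vertices of this kind.

It follows that $\|W\|$, $\nu$ and $q'$ are all $O(1/\eta)$, and we may assume that $q'$ is constant. Let $G_0$ consist of the edges of $G$ with at most one vertex in $W$. By (C3), \eqref{sums} and Claim~\ref{overlap},
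\begin{equation}\label{G0}
\|G_0\|\ge J-O(\eta^\alpha).
\end{equation}

\smallskip\noindent\emph{Step 2: a weighted cover of $W$.} Fix $\beta,\xi>0$ that are very small in terms of $\eta$. Let $\cG$ consist of the edges of $\cF$ with at least $\beta k$ vertices in $W$. Then
$$\int_W(1-d_\cG)_+\le\int_Wd_{\partial_\ell(\cF\setminus\cG)}\le\frac{\beta k}\ell\,\nu=O(\beta/\eta).$$
In particular $\|\cG\|=\Omega(1)$. Let $b=\lceil(1-\beta/2)k\rceil$. For each member of $\partial_b\cG$, all but an exponentially small fraction of its $\ell$-subsets meet $W$. So $\|\partial_b\cG\|$ is bounded, by \eqref{robust}.

Apply Lemma~\ref{decomp}. By (i), we may assume that $\int_W(1-\sum_s\omega_s\one_{B_s})_+\le\eta^3$. Thus $\sum_s\omega_s\one_{B_s}\ge1-\eta^2$ on a set $\Omega\subseteq W$ with $\|\Omega\|\ge q'+\rho/2$. By \eqref{cov},
$$\sum_s\min\{1,\omega_s\}^{\theta_0}\ge(1-\eta^2)(q'+1)\ge q'+1-O(\eta).$$
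On the other hand, (iii) and (iv) show that the $\cN_s$ are disjoint from $G_0$. So (ii), \eqref{budget} and \eqref{G0} give $\sum_s\omega_s^\theta\le q'+1+O(\eta^\alpha)$.

Put $[\omega]=1$ if $\omega\ge\frac12$, and $[\omega]=0$ otherwise. Since $\theta<\theta_0$, we have $|\omega^\theta-[\omega]|=O(\omega^\theta-\min\{1,\omega\}^{\theta_0})$ for all $\omega\ge0$. Therefore
$$\sum_s\big|\omega_s^\theta-[\omega_s]\big|=O(\eta^\alpha).$$
Hence exactly $q'+1$ weights are at least $\frac12$, say $\omega_1,\dots,\omega_{q'+1}$, and the other weights have sum $O(\eta^\alpha)$. In particular $B_1,\dots,B_{q'+1}$ cover $\Omega$. Comparing with \eqref{budget} once more, we see that $\|\cN_s\|=1+O(\eta^\alpha)$ for $s\le q'+1$, and that the edges of $G$ outside $G_0\cup\cN_1\cup\dots\cup\cN_{q'+1}$ have mass $O(\eta^\alpha)$.

\smallskip\noindent\emph{Step 3: the sets $B_1,\dots,B_{q'+1}$ are close to cores.} Fix $s\le q'+1$. Let $Q$ be the set of vertices of $W\cap B_s$ that lie in none of the other $q'$ sets. Then $\|Q\|\ge\rho/2\ge\varepsilon/4$. We have $\int_Qd_{G_0}\le\nu/\ell=o(1)$. Together with (iii), this gives
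$$\int_Qd_{G\setminus\cN_s}=O(\eta^\alpha),\qquad\int_Qd_{\cN_s}\le\|Q\|+O(\eta^\alpha).$$
Consequently $\int_Qe=O(\eta^\alpha)$. So at least $\varepsilon T/5+\varepsilon T/40$ vertices $v\in Q$ have $e(v)\le\eta^{\alpha/2}$ and $d_{G\setminus\cN_s}(v)\le\frac13$.

Take one such $v$. By (C2) and (iii), a positive proportion of the $(\ell-1)$-subsets of $K_v\setminus\{v\}$ have only $o(\ell)$ vertices outside $B_s$. Hence $\|K_v\triangle B_s\|=o(1)$, and $K_v$ contains at least $2\pi T$ light vertices of $Q$.

We have found $q'+1$ new cores. They are at distance at least $\pi$ from each other and from $K_1,\dots,K_J$. Claim~\ref{system}, applied to all $q+1$ cores, completes the proof.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.} Take the system from Claim~\ref{full}. An edge through a vertex of $P_i$ either lies in $K_i$ or is counted by $\nu$. So (C1) gives $\sum_i\int_{P_i}e=O(\nu+\Lambda)$, and hence $\sum_ie(v_i)=O(\nu+\Lambda)$.

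Sum (C3) over $i$, and use $\sum_i\nu_{P_i}\le\nu$ and Claim~\ref{overlap}. Since $\eta$ is small, we obtain
$$\|G\|=\Big\|\bigcup_iG[K_i]\Big\|+\nu\ge q+1-\frac{\binom{T-r}\ell}{\binom T\ell}+\frac c2(\nu+\Lambda).$$
By \eqref{budget}, equality holds and $\nu=\Lambda=0$. Thus $G$ is the union of $q+1$ copies of $K_T^\ell$, we have $\sum a_i=T-r$, and equality holds throughout Claim~\ref{overlap}.

If $T-r\ge\ell$, this forces one $a_i$ to equal $T-r$ and the others to vanish. Every $\ell$-subset of that intersection must lie in an earlier clique, and the earlier cliques are disjoint. So the intersection lies in one of them, and $G\cong G_{n,t}$. This contradicts the choice of the counterexamples.\qed

\section{Proofs of Theorems \ref{limit} and \ref{top}}

\noindent\textbf{Proof of Theorem~\ref{limit}.} For the lower bound, suppose first that $\theta<1$. Apply Lemma~\ref{decomp} to an optimal $\cF$, with $b=\ell$. By (i), $\sum_s\omega_s\one_{B_s}\ge1-\sqrt\xi$ on a set $\Omega$ with $\|\Omega\|\ge x-2\sqrt\xi$. Replacing vertices by intervals of length $1/T$ and using (ii), we get
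$$\|\partial_\ell\cF\|\ge(1-\sqrt\xi)^\theta\,\Sigma_\theta(x-2\sqrt\xi)-o(1).$$
Now let $\xi\to0$. For $\theta=1$, the bound follows from \eqref{bounds}, because $\Sigma_1(a/j)\le a/j$ for integers $a\ge j$. To see this, take $a$ equally spaced unit arcs of weight $1/j$ on a circle of length $a/j$.

For the upper bound, fix $y>x$, $\xi>0$ and a weighted cover of an interval of length $y$, with positive weights. Scaling it down gives sets $B_i\subseteq V$ with $\|B_i\|\le x/y+o(1)$ and $\sum\omega_i\one_{B_i}\ge1$ on $V$. Add random vertices to each $B_i$ until it reaches the least size $x_i$ with $\binom{x_i-1}{k-1}\ge(1+\xi)\omega_i\binom t{k-1}$. Then $x_i=(1+O(1/k))T$. Since $1<x<y$, with high probability any two of the sets share at most $(1-\Omega(1))T$ vertices.

Let $\cF=\bigcup_i\binom{B_i}k$. The overlaps contribute an exponentially small amount to each normalized degree, so $d_\cF\ge1+\xi-o(1)$. Also $\|\partial_\ell\cF\|\le(1+\xi)^\theta\sum\omega_i^\theta+o(1)$. Let $\xi\to0$ and $y\downarrow x$.\qed

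\medskip
\noindent\textbf{Proof of Theorem~\ref{top}.} Put $N=n/T$, so that $\frac n{k-1}\binom t{k-2}=N\binom T{k-1}$. For the upper bound we may assume that $k$ is large, by \eqref{bounds}. After setting aside isolated cliques, we may also assume that $N\le3$.

Fix $R=2^{j_0}$ with $(R+2)/(R-1)<1+\varepsilon/2$. Let $j_1$ be least with $2^{j_1}\ge kR$, and put $y_j=2^{-j/(k-1)}$. Starting from $r_{j_0}\equiv R$, we choose functions $r_j:V\to\{R,R+1\}$ for $j_0<j\le j_1$. Put $n_j=2r_{j-1}-r_j\in[R-1,R+2]$. As $r_j$ varies, $\int n_j$ ranges in steps of $1/T$ over an interval of length $N>y_j$. So we can arrange that $|\int n_j-b_jy_j|\le1/T$ for an integer $b_j$. By telescoping,
$$1-2/k\le\sum_j2^{-j}n_j(v)\le1\qquad\text{for every }v\in V.$$

For each $j$ take $b_j$ sets, and put each vertex $v$ into $n_j(v)$ of them, chosen independently and uniformly at random. Note that $n_j(v)/b_j\le1-\Omega(1)$. With high probability, each set has size $y_jT+o(T/k^2)$, and any two share at most $(1-\Omega(1))T$ vertices. Enlarge each set to size $\lceil(1+3/k^2)y_jT\rceil$, and let $\cF$ be the union of the complete $k$-graphs on these sets.

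Each set adds $2^{-j}(1+(3+o(1))/k)$ to the normalized degree of its vertices, and the overlaps are exponentially small. So $d_\cF\ge1$. Moreover
$$\|\partial_{k-1}\cF\|\le(1+O(1/k))\sum_j2^{-j}b_j\le N+O\Big(\frac1k\sum_jj2^{-j}\Big)=N+O(1/k).$$

For the lower bound, suppose that $N\to x$ and that $\|\partial_{k-1}\cF\|\le N+o(1/k)$ along a subsequence, where $d_\cF\ge1$. We show that $x$ is an integer. By \eqref{power}, $N\le\|\cF\|\le N+o(1)$. Every link lies in $\partial_{k-1}\cF$, so $d_\cF$ is bounded. Use the notation of Section 3 with $\cH=\cF$. The law of $X_1$ is then nearly uniform on $V$, and $h_1=\ln N+o(1)$. By \eqref{ent2}, $h_k\ge-o(1/k)$, and \eqref{ent1} now gives $h_2=o(1)$. As in Lemma~\ref{decomp}, $\|D\|\to1$ in probability. By \eqref{ent3} with $j=1$ and symmetry, both $\mu_{X_1}$ and $\mu_{X_2}$ are at expected total variation distance $o(1)$ from $U_D$.

Hence there are $T$-sets $B_v$ and $\zeta\to0$ such that all but $\zeta T$ vertices $v$ have two properties. The law $\mu_v$ is within $\zeta$ of $U_{B_v}$, and all but $\zeta T$ vertices $u\in B_v$ satisfy $\|B_u\triangle B_v\|\le\zeta$. For two such vertices, $\|B_v\cap B_{v'}\|>2\zeta$ implies $\|B_v\triangle B_{v'}\|\le2\zeta$.

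Take a maximal collection of these sets in which any two share at most $2\zeta T$ vertices. It has a bounded number $p$ of members, and its union carries all but $o(1)$ of the law of $X_2$. This law is nearly uniform on $V$, so $N=p+o(1)$.\qed

\section{Conclusion}

Liu, Lu and Zhang \cite{LLZ} conjectured that every extremal $\ell$-graph has an isolated $K_{t+1}^\ell$ once $n>C(k,\ell)\,t$. In the range of Theorem~\ref{main}, this holds for $n\ge2\ell(t+1)$. Indeed, either the extremal $\ell$-graph is $G_{n,t}$, or its $q+1$ cliques overlap in fewer than $\ell$ vertices in total.

Our results require large uniformity, and they do not determine $f$ for small fixed $k$ and $\ell$. Theorem~\ref{main} also leaves out small remainders, and some such restriction is necessary. The $k$-subsets of a cycle of length $t+k+1$ with no two consecutive vertices form a $\binom t{k-1}$-regular $k$-graph. Its $\ell$-shadow has $\frac{t+k+1}\ell\binom{t+k-\ell}{\ell-1}$ edges, which is less than the upper bound in \eqref{bounds} when $t$ is large. We expect the following stronger form of Theorem~\ref{main}.

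\begin{conjecture}
For every $\varepsilon>0$ there is $C$ such that the upper bound in \eqref{bounds} is attained whenever $2\le\ell\le(\theta_0-\varepsilon)k$ and $r\ge Ct/k$.
\end{conjecture}

Above the threshold, Theorem~\ref{limit} leaves a question that no longer involves hypergraphs.

\begin{problem}
Evaluate $\Sigma_\theta(x)$ for $\theta_0<\theta<1$.
\end{problem}

\begin{thebibliography}{99}
\bibitem{CL} D. Chakraborti and P.-S. Loh, Extremal graphs with local covering conditions, arXiv:1909.04873.
\bibitem{CY} T.-W. Chao and H.-H. H. Yu, Kruskal--Katona-type problems via the entropy method, J. Combin. Theory Ser. B 169 (2024).
\bibitem{Ch} Z. Chase, The maximum number of triangles in a graph of given maximum degree, arXiv:1912.01600.
\bibitem{CGFS} F. R. K. Chung, R. L. Graham, P. Frankl and J. B. Shearer, Some intersection theorems for ordered sets and graphs, J. Combin. Theory Ser. A 43 (1986), 23--37.
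\bibitem{Fi} Y. Filmus, An orthogonal basis for functions over a slice of the Boolean hypercube, Electron. J. Combin. 23 (2016).
\bibitem{FZ} Z. F\"uredi and Y. Zhao, Shadows of 3-uniform hypergraphs under a minimum degree condition, SIAM J. Discrete Math. 36 (2022), 2523--2533.
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58 (1963), 13--30.
\bibitem{Ju} A. Jung, Shadow of hypergraphs with bounded degree, arXiv:2109.08193.
\bibitem{Ka} G. O. H. Katona, A theorem of finite sets, in: Theory of Graphs, Academic Press, 1968, 187--207.
\bibitem{Ke} P. Keevash, Shadows and intersections: stability and new proofs, arXiv:0806.2023.
\bibitem{KL} P. Keevash and E. Long, Stability for vertex isoperimetry in the cube, arXiv:1807.09618.
\bibitem{Kr} J. B. Kruskal, The number of simplices in a complex, in: Mathematical Optimization Techniques, Univ. of California Press, 1963, 251--278.
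\bibitem{LLZ} H. Liu, M. Lu and Y. Zhang, Shadows of uniform hypergraphs under a minimum degree condition, arXiv:2605.02610.
\bibitem{LLZ2} H. Liu, M. Lu and Y. Zhang, A quadratic vertex threshold for isolated cliques in the minimum degree Kruskal--Katona problem for 3-uniform hypergraphs, arXiv:2605.02594.
\bibitem{Lo} L. Lov\'asz, Combinatorial Problems and Exercises, North-Holland, 1979.
\bibitem{OW} R. O'Donnell and K. Wimmer, KKL, Kruskal--Katona, and monotone nets, SIAM J. Comput. 42 (2013).
\bibitem{RT} P. Raghavendra and N. Tan, Approximating CSPs with global cardinality constraints using SDP hierarchies, Proc. SODA 2012.
\bibitem{Sa} W. Samotij, Entropy methods in combinatorics, arXiv:2607.24414.
\end{thebibliography}

\end{document}
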